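# Power laws and metastability for diffusions with intersecting invariant hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study small random perturbations of a diffusion whose invariant hypersurfaces cross transversally, in any dimension. We prove a large deviation principle on the dual cube complex of the hypersurfaces, with an action that does not depend on the perturbation. We deduce that the exit (or extinction) time from a chamber always obeys a power law. The exponent is positive exactly when the unperturbed process is exponentially recurrent in the chamber. We also obtain the boundary behaviour of invariant densities and the hierarchy of metastable time scales. An explicit example shows that, when repelling hypersurfaces intersect, whole chambers can lose their mass in the zero-noise limit.

## 1. Introduction

Suppose that a diffusion leaves some hypersurfaces invariant. A small additional noise lets it reach and cross them. How long does this take, and where is the process after a given long time?

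**Known results.**

- For *disjoint* invariant manifolds, these questions were answered by Freidlin and Koralov [FK] and, for repelling hypersurfaces, by Koralov and Liu [KL]. Each manifold contributes one exponent, the nonzero root of a moment Lyapunov function, as in Baxendale and Stroock [BS]. In [KL] the invariant measure converges to a mixture that gives positive weight to every chamber.
- In models of interacting species, the hypersurfaces "species $i$ is absent" *intersect*. For the unperturbed process there is a sufficient condition for persistence in all dimensions [SBA, HN, B]. Generic classifications are known for three species [HNS] and for planar polygons [BRY]. Both papers leave higher dimensions open.
- Lande [L] predicted that, under environmental noise, extinction times grow as a power of the population size. This is proved for a single population [HQSY], and for multitype epidemics, where extinction means reaching a single point [PS].

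I know of no earlier result giving the exponents for general intersecting hypersurfaces. One number per hypersurface no longer suffices, because the cheapest route to one hypersurface can run along others.

**New results.** Theorem 1 is the large deviation principle. Theorem 2 gives Lande's law for any number of species, a necessary and sufficient condition for exponential persistence, and the boundary exponents of the stationary density. Neither theorem has a sign, hyperbolicity or genericity assumption. Theorem 3 describes metastability. Theorem 4 shows that the positivity of the weights in [KL] fails for an open set of intersecting systems.

The state space here is compact, and all asymptotics are logarithmic. In particular, I do not compute the weights of chambers whose exponents tie, as [KL] does in the disjoint case. Section 8 shows that in the present generality those weights can depend on the perturbation.

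Describing local rate functions by principal eigenvalues is an idea from queueing networks, where large deviations with discontinuous statistics were developed in [DE, I1, I2]. The excursion and graph arguments follow Freidlin and Wentzell [FW]. One step of Section 6 uses the fluid-limit method [S].

## 2. Setting and results

Let $M$ be a closed connected manifold of dimension $d\ge2$. All data are smooth. Let $S_i=\{z_i=0\}$ for functions $z_1,\dots,z_m$, with $S=\bigcup S_i\neq\emptyset$, and let
$$L=Y_0+\tfrac12\sum_{k\ge1}Y_k^2$$
for finitely many vector fields $Y_k$. We assume:

- **(H1)** At each point, the differentials of the vanishing $z_i$ are linearly independent.
- **(H2)** $Y_kz_i=a_{ki}z_i$ with $a_{ki}$ smooth.

Near a point where exactly the $z_i$, $i\in I$, vanish, take coordinates $(z_I,y)$. Each $Y_k$ is a smooth combination of the *logarithmic frame* $z_i\partial_{z_i},\partial_y$.

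- **(H3)** In this frame the coefficient matrix of $(Y_k)_{k\ge1}$ has rank $d$ everywhere, including on $S$.

These are the local assumptions of [KL], with intersections allowed. They cover nondegenerate stochastic replicator equations, since a simplex is a chamber of the coordinate hyperplanes in a sphere.

Let $\tilde L$ be any second-order elliptic operator on $M$ with $\tilde L1=0$. Let $X^\varepsilon$ have generator $L^\varepsilon=L+\varepsilon^2\tilde L$ and invariant probability $\mu^\varepsilon$. Fix a metric $g$ and put
$$N=\log(1/\varepsilon),\qquad g_\varepsilon=g+\sum_i\frac{dz_i^2}{z_i^2+\varepsilon^2}.$$
After multiplying the $z_i$ by a large constant, we may assume that at each point the $dz_i$ with $|z_i|\le3$ are independent.

### The dual complex

A *stratum* $\sigma$ is a component of a set $\{z_i=0\text{ exactly for }i\in I\}$. We write $I=I(\sigma)$. The *chambers* are the strata with $I=\emptyset$.

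To $\sigma$ attach a cube with one factor for each $i\in I$. The factor consists of two copies of $[0,1]$, labelled $+$ and $-$, glued at $1$. So a point has *depths* $\xi_i\in[0,1]$, and a sign for each $i$ with $\xi_i<1$. A face on which some depths vanish is identified with the cube of the stratum reached by moving off those $S_i$ to the indicated sides. This gives a finite complex $K$, with its Euclidean path metric. Its vertices correspond to the chambers.

A point $x\in M$ lies in the tubular neighbourhood of a unique stratum with index set $\{i:|z_i(x)|<1\}$ (see Section 3). Let $\pi_\varepsilon(x)$ be the point of its cube with the signs of the $z_i(x)$ and depths
$$\xi_i=\min\{1,\ N^{-1}\log^+(1/|z_i(x)|)\}.$$

For a chamber $D$, glue in the same way the orthants $[0,\infty)^{I(\sigma)}$, $\sigma\subset\bar D$. This gives a cone $K_D$ with apex $0$, and a map $\operatorname{Log}:D\to K_D$ with coordinates $\log^+(1/|z_i|)$. On $K_D$ put $|\xi|=\max_i\xi_i$.

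A *cell* $F$ of $K$ is given by a stratum $\sigma$, a subset $J\subset I$, and signs on $I\setminus J$. It consists of the points with $\xi_j=1$ for $j\in J$ and $0<\xi_i<1$ for $i\in I\setminus J$. The cells of $K_D$ are the open orthants, and have $J=\emptyset$.

### The action

For an elliptic operator $P$ on a connected manifold, let
$$\lambda(P)=\inf\{\lambda: P\varphi\le\lambda\varphi\text{ for some }\varphi>0\}$$
be its generalized principal eigenvalue. For $p\in\mathbb R^{I(\sigma)}$, write $p\cdot a_k=\sum_{i\in I}p_ia_{ki}$ and define
$$\Lambda_\sigma(p)=\lambda\Big(\big[Y_0-p\cdot a_0+\tfrac12\textstyle\sum_{k\ge1}(Y_k-p\cdot a_k)^2\big]\big|_\sigma\Big).$$
The operator in brackets is $|z_I|^{p}L|z_I|^{-p}$. If $\sigma$ is a point, its restriction is just a number. For a cell $F$ and $p,v\in\mathbb R^{I\setminus J}$, set
$$H_F(p)=\min_{q\in[0,1]^J}\Lambda_\sigma(p,q),\qquad \ell_F(v)=\sup_p\,(p\cdot v-H_F(p)).\tag{1}$$

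At almost every time, the velocity of an absolutely continuous path $\gamma$ is tangent to the cell $F(\gamma(t))$ containing $\gamma(t)$. Put
$$\mathcal A_T(\gamma)=\int_0^T\ell_{F(\gamma(t))}(\dot\gamma(t))\,dt,$$
and $\mathcal A_T=\infty$ for all other paths. Let $V(\xi,\xi')$ be the infimum of the action over paths in $K$, of any duration, from $\xi$ to $\xi'$. Define $V_D$ on $K_D$ in the same way. A *null path* is a path on $[0,\infty)$ with zero action. None of these objects involves $\tilde L$.

**Theorem 1.** If $\pi_\varepsilon(X_0^\varepsilon)\to\xi$, with $X^\varepsilon_0$ deterministic, then the paths $t\mapsto\pi_\varepsilon(X^\varepsilon_{Nt})$ satisfy the large deviation principle in $C([0,T],K)$ with speed $N$. The rate function is good. It equals $\mathcal A_T(\gamma)$ if $\gamma(0)=\xi$, and is infinite otherwise.

The same holds in $K_D$, with $\pi_\varepsilon=N^{-1}\operatorname{Log}$, for any diffusions on $D$ whose coefficients in the logarithmic frame converge to those of $L$, uniformly with all frame derivatives.

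### One chamber

Take $z_i>0$ on $D$. Call $\hat L$ *demographic* if in each chart it equals $\sum_{i\in I}\alpha_iz_i\partial_{z_i}^2$, with $\alpha_i>0$, plus an operator of order at most two in the logarithmic frame, and $\hat L1=0$. An example is the Wright–Fisher operator. Then $L+\varepsilon\hat L$ models a community of size $1/\varepsilon$, and leaving $D$ means losing a species. Define
$$\theta_D=\min_{|\xi|=1}V_D(0,\xi)\in[0,\infty).$$

**Theorem 2.** Let $D$ be any chamber.

**(a)** Let $\tau$ be the exit time from $D$ for $L+\varepsilon^2\tilde L$, or for $L+\varepsilon\hat L$ with $\hat L$ demographic. For every starting point $x\in D$,
$$\mathrm E_x\tau=\varepsilon^{-\theta_D+o(1)},\qquad N^{-1}\log\tau\to\theta_D\ \text{ in probability}.$$

**(b)** The following are equivalent:

1. $\theta_D>0$.
2. Every null path in $K_D$ tends to $0$.
3. There are a compact $Q\subset D$ and $\lambda>0$ such that the unperturbed hitting time $\tau_Q$ satisfies $\mathrm E_xe^{\lambda\tau_Q}<\infty$ for all $x\in D$.

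**(c)** In that case $L$ has a unique invariant probability $\mu_D$ on $D$. Its density $f$ with respect to the volume of $g_0$ satisfies
$$\log f(x)=-V_D(0,\operatorname{Log}x)+o(|\operatorname{Log}x|)\quad\text{as }x\to\partial D.$$
Moreover $\mu_D(\min_i|z_i|\le r)=r^{\theta_D+o(1)}$ as $r\to0$.

### Metastability

Call $\xi,\xi'\in K$ equivalent if $V(\xi,\xi')=V(\xi',\xi)=0$. The analogue of the usual finiteness assumption of [FW] is:

- **(A)** There are pairwise inequivalent $o_1,\dots,o_n\in K$ such that every null path has a limit point equivalent to some $o_i$.

This allows attracting strata. The functions $\lambda_i=L\log|z_i|$ extend smoothly to $M$. Call $S$ *repelling* if the standard persistence condition of [SBA, HN, B] holds:

- **(R)** There are $b_i>0$ such that $\sum_ib_i\int\lambda_i\,d\nu>0$ for every $L$-invariant probability $\nu$ on $S$.

Under (A), give the arrow $k\to l$ the cost $V(o_k,o_l)$. Let $W_i$ be the least cost of a spanning tree directed towards $i$, shifted by a constant so that $\min_iW_i=0$.

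For $s>0$, add a state $\dagger$ and arrows $k\to\dagger$ of cost $s$. Consider the spanning forests directed towards the two roots $j$ and $\dagger$. Let $\Phi_{ij}(s)$ be the least cost of such a forest in which $i$ leads to $j$, minus the least cost of any such forest. It is continuous in $s$ and vanishes for large $s$. Put $s_{ij}=\inf\{s>0:\Phi_{ij}(s)=0\}$.

Let $B_j$ be a closed $g_\varepsilon$-ball of small fixed radius centred in $\pi_\varepsilon^{-1}(o_j)$, and let $\tau_j$ be its hitting time.

**Theorem 3.**

**(a)** Under (A), the density of $\mu^\varepsilon$ with respect to the volume of $g_\varepsilon$ is $\varepsilon^{W(\pi_\varepsilon x)+o(1)}$, uniformly on $M$, where
$$W(\xi)=\min_i\,(W_i+V(o_i,\xi)).$$

**(b)** Under (A), if $\pi_\varepsilon x_\varepsilon\to o_i$, $j\ne i$ and $s>0$, then
$$\mathrm P_{x_\varepsilon}(\tau_j\le\varepsilon^{-s})=\varepsilon^{\Phi_{ij}(s)+o(1)}.$$

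**(c)** Assume (R). Then $\theta_{D_i}>0$ for every chamber $D_i$, and (A) holds with $o_i$ the vertex of $D_i$. Every weak limit point of $\mu^\varepsilon$ is a convex combination of the $\mu_{D_j}$ with $W_j=0$.

Let $s>0$ differ from all $s_{jk}$, and write $j\leadsto k$ if $s_{jk}<s$. This relation is reflexive and transitive. Let $\mathcal M_s(i)$ be the set of $j$ such that $i\leadsto j$, the communicating class of $j$ is closed, and $W_j$ is minimal in that class. If $X_0^\varepsilon=x\in D_i$ and $t(\varepsilon)=\varepsilon^{-s+o(1)}$, then every weak limit point of the law of $X^\varepsilon_{t(\varepsilon)}$ is a convex combination of the $\mu_{D_j}$ with $j\in\mathcal M_s(i)$.

For disjoint repelling hypersurfaces, $K$ is a graph, and an edge costs the same in both directions. So all $W_i$ vanish, in agreement with [KL]. Intersections destroy this symmetry.

**Theorem 4.** On $(\mathbb R/2\pi\mathbb Z)^2$, let $S_i=\{\sin x_i=0\}$, $Z_i=\sin x_i\,\partial_i$, and
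$$L=\sum_{i=1}^2(Z_i^2+\beta_i\cos x_i\,Z_i),\qquad\beta_1=1+\sin^2x_2,\quad\beta_2=1-\tfrac32\sin x_1 .$$
Every normal Lyapunov exponent of every ergodic measure on $S$ is positive, and (R) holds. Nevertheless, for every $\tilde L$ and all small $\varepsilon$,
$$\mu^\varepsilon(\sin x_1>0)\le\varepsilon^{0.15}.$$
Condition (R) and this bound persist under $C^\infty$-small changes of the vector fields that preserve (H2).

## 3. Geometry and uniform estimates

Positive constants $c,C$ may change from line to line and do not depend on $\varepsilon$.

By a partition of unity, there are vector fields $\Xi_i$ with $dz_k(\Xi_i)=\delta_{ik}$ wherever $|z_k|\le2$. Their successive flows identify $\{|z_i|<2,\ i\in I\}$ with $\{z_I=0\}\times(-2,2)^I$. In these coordinates $(y,z_I)$, each $z_k$ with $k\notin I$ depends only on $y$ wherever $|z_k|<2$. The tubular neighbourhood of a stratum $\sigma$ is $\sigma\times(-2,2)^I$.

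The map $\pi_\varepsilon$ is continuous and onto. Writing $d_\varepsilon$ for the $g_\varepsilon$-distance, we have
$$cN\,d_K(\pi_\varepsilon x,\pi_\varepsilon x')\le d_\varepsilon(x,x')\le C+CN\,d_K(\pi_\varepsilon x,\pi_\varepsilon x').\tag{2}$$
The left inequality follows by differentiating the depths. For the right one, note that the fibres of $\pi_\varepsilon$ have bounded diameter, because strata are connected. A shortest path in $K$ consists of boundedly many segments in cubes, and each can be lifted with $y$ fixed.

Preimages of bounded sets have volume at most $CN^d$. The same statements hold for $(D,g_0)$ and $K_D$.

In the coordinate $u_i=\operatorname{arsinh}(z_i/\varepsilon)$ we have
$$z_i\partial_{z_i}=\tanh u_i\,\partial_{u_i},\qquad \varepsilon\partial_{z_i}=\operatorname{sech}u_i\,\partial_{u_i}.$$
Hence $(M,g_\varepsilon)$ has bounded geometry, and $L^\varepsilon$ is uniformly elliptic on it with all derivatives of its coefficients bounded, uniformly in $\varepsilon$. The same is true of the operators on $(D,g_0)$ in Theorem 1, and of the models in Section 4. All of them therefore satisfy three standard estimates.

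- **(E1)** The elliptic and parabolic Harnack inequalities and the Schauder estimates hold on balls of fixed radius with uniform constants. This includes adjoints and bounded smooth lower-order terms. In particular, a positive solution $\varphi$ satisfies $|\nabla\varphi|+|\nabla^2\varphi|\le C\varphi$ at a fixed distance from the boundary of its domain.
- **(E2)** The transition density satisfies $p_t(x,x')\ge\exp(-Ct-Cd(x,x')^2/t)$ for $t\ge1$.
- **(E3)** $\mathrm P_x(\sup_{u\le t}d(x,X_u)\ge R)\le\exp(Ct-cR^2/t)$ for $t\ge1$.

Here (E2) comes from chaining the parabolic Harnack inequality. Estimate (E3) is the exponential martingale inequality for a smoothed distance function.

We also use the following facts [P, Ch. 4]. The number $\lambda(P)$ is the increasing limit of the Dirichlet principal eigenvalues along an exhaustion by smooth bounded domains. For a compact manifold, the exhaustion is the manifold itself. There is also a $\varphi>0$ with $P\varphi=\lambda(P)\varphi$.

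## 4. Local models

Fix a cell $F$ with data $(\sigma,J)$. Its *star* is the union of the cells whose closures contain $F$. It is an open set. Over the star, use the coordinates
$$y\in\sigma,\qquad w_i=-\log|z_i|\quad(i\in I\setminus J),\qquad\zeta_j=z_j/\varepsilon\quad(j\in J).$$
Put $e=(y,\zeta)\in E=\sigma\times\mathbb R^J$. Give $\sigma$ the metric $g+\sum_{k\notin I}dz_k^2/z_k^2$, and give each $\zeta_j$-line the metric $d\zeta_j^2/(1+\zeta_j^2)$. On $E\times\mathbb R^{I\setminus J}$ define
$$\mathcal L=\hat Y_0+\tfrac12\sum_{k\ge1}\hat Y_k^2+\sum_{j,l\in J}\tilde a_{jl}(y)\partial_{\zeta_j}\partial_{\zeta_l},$$
$$\hat Y_k=Y_k|_\sigma-\sum_{i\in I\setminus J}a_{ki}(y)\partial_{w_i}+\sum_{j\in J}a_{kj}(y)\zeta_j\partial_{\zeta_j}.$$
Here $\tilde a$ is the $J\times J$ block of the principal part of $\tilde L$ on $\sigma$. It is bounded and uniformly positive definite.

Over a compact subset of the star there is $\delta>0$ such that $|z_i|\le\varepsilon^\delta$ for $i\in I$ and $\varepsilon/|z_k|\le\varepsilon^\delta$ for $k\notin J$. Freezing the coefficients at $z_I=0$ therefore gives:
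$$\text{the coefficients of }L^\varepsilon-\mathcal L\text{ tend to }0\text{ uniformly over compact subsets of the star.}\tag{3}$$
In the cone setting, (3) follows from $|z_i|\le\varepsilon^\delta$ and the assumed convergence of the coefficients.

Let $\mathcal L_p=e^{-p\cdot w}\mathcal Le^{p\cdot w}$, acting on functions on $E$. Put $\hat H(p)=\lambda(\mathcal L_p)$, and let $\hat\ell=\hat H^*$ be its Legendre transform. If $J=\emptyset$, then $\hat H=\Lambda_\sigma$ by definition.

For a smooth bounded domain $G\subset E$, the Dirichlet principal eigenvalue of $\mathcal L_p$ is
$$H_G(p)=\lim_{t\to\infty}t^{-1}\log\mathrm E[e^{p\cdot w_t};\ e_u\in G\text{ for }u\le t].$$
It is convex. It is also analytic, being a simple isolated eigenvalue.

For small $c$, the operator $\mathcal L-c\Delta_w$ is still elliptic. So $H_G-c|p|^2$ is convex, and hence so is its limit $\hat H-c|p|^2$. Testing with $\varphi=1$ gives $\hat H(0)\le0$ and $\hat H\le C(1+|p|^2)$. Consequently
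$$\hat\ell\ge0,\qquad c|v|^2-C\le\hat\ell(v)\le C(1+|v|^2),\qquad\nabla\hat\ell\text{ is Lipschitz}.\tag{4}$$
By superlinearity and Dini's theorem, $H_G^*\downarrow\hat\ell$ as $G\uparrow E$.

Fix $e_0\in E$, and let $U_w$ be the open unit ball about $(e_0,w)$.

**Lemma 5.** For each $v$ and each $\eta>0$, there are $T\ge1$ and a bounded open set $O$ with the following property. From every point of $\bar U_0$, the model process stays in $O$ until time $T$ and ends in $U_{Tv}$ with probability at least $e^{-T(\hat\ell(v)+\eta)}$.

*Proof.* Choose $G$ containing the projection of $\bar U_0$, with $H_G^*(v)<\hat\ell(v)+\eta/2$. Start from the uniform law on $U_0$. Since $H_G$ is everywhere differentiable, the Gärtner–Ellis theorem [DZ, Thm. 2.3.6] applies to the process conditioned to stay in $G$. It gives
$$\mathrm P(e_t\in G,\ |w_t-tv|<\delta t)\ge e^{-t(H_G^*(v)+o(1))}.$$
Add one unit of time at the start. By (E2), this allows any starting point in $\bar U_0$, at the cost of a constant factor. Add time $\delta t$ at the end, and put $T=1+t+\delta t$. By (E2), the process then ends in $U_{Tv}$ at the cost of a factor $e^{-C\delta t}$. Take $\delta$ small, then $t$ large, and finally $O$ large using (E3). ∎

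The next lemma is the reason that the perturbation drops out.

**Lemma 6.** $\hat H=H_F$, and hence $\hat\ell=\ell_F$.

*Proof.* Let $(y_t,w_t)$ be the model process for $(\sigma,\emptyset)$, with $w=(w',w_J)\in\mathbb R^I$ and $w_0=0$. The model process for $(\sigma,J)$, started at $\zeta=0$, is $(y,\zeta,w')$, where
$$\zeta_j(t)=\int_0^te^{w_j(u)-w_j(t)}\,dB_j(u).$$
Conditionally on $(y,w)$, the process $B$ is centred Gaussian with independent increments of covariance $2\tilde a(y_u)\,du$. So $\zeta(t)$ is conditionally centred Gaussian. Its covariance lies between two constant multiples of $\operatorname{diag}(r_j^2)$, where
$$r_j^2=\int_0^te^{2(w_j(u)-w_j(t))}\,du.$$
Comparing Gaussian densities, we get, for a large bounded domain $G_0\subset\sigma$ and fixed $R\ge1$,
$$m_t:=\mathrm E[e^{p\cdot w'_t};\,y_t\in G_0,\ |\zeta_t|_\infty\le R]\ \asymp\ \mathrm E\Big[e^{p\cdot w_t'}\prod_{j\in J}\min(1,r_j^{-1});\ y_t\in G_0\Big].\tag{5}$$

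*Upper bound.* For $q\in[0,1]^J$ and $t\ge1$,
$$\min(1,r_j^{-1})\le r_j^{-q_j}\le\exp\big(q_jw_j(t)+\max_{u\le1}|w_j(u)|\big).$$
Let $\varphi>0$ be an eigenfunction for $\Lambda_\sigma(p,q)$. Then $e^{(p,q)\cdot w_t-t\Lambda_\sigma(p,q)}\varphi(y_t)$ is a supermartingale. Condition at time $1$. By (E1), $\varphi$ grows at most exponentially, so by (E3) the contribution of $[0,1]$ is finite. Thus $m_t\le Ce^{t\Lambda_\sigma(p,q)}$.

Since $G_0$ and $R$ are arbitrary, $H_G(p)\le\Lambda_\sigma(p,q)$ for every $G$. Hence $\hat H\le H_F$.

*Lower bound.* Let $q$ attain the minimum in (1). The optimality condition for a finite convex function gives a subgradient $v=(v',v_J)\in\partial\Lambda_\sigma(p,q)$ with
$$q\cdot v_J=\min_{q'\in[0,1]^J}q'\cdot v_J=-\sum_jv_j^-,\qquad v_j^-=\max(-v_j,0).$$
Iterate Lemma 5 for $(\sigma,\emptyset)$ up to a time $t\in T\mathbb N$. With probability at least $e^{-t(\Lambda_\sigma^*(v)+\eta)}$, we have $y_t\in G_0$ and $|w_u-uv|\le C$ for all $u\le t$. On this event $r_j\le C\sqrt t\,e^{tv_j^-}$. By (5), and since $\eta$ is arbitrary,
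$$\limsup t^{-1}\log m_t\ge p\cdot v'+q\cdot v_J-\Lambda_\sigma^*(v)=\Lambda_\sigma(p,q).$$
On the other hand, a positive eigenfunction of $\mathcal L_p$ gives $m_t\le Ce^{t\hat H(p)}$. Hence $\hat H\ge H_F$. ∎

## 5. Proof of Theorem 1

The proof is the same for $K$ and $K_D$. Write $\Gamma^\varepsilon(t)=\pi_\varepsilon(X^\varepsilon_{Nt})$.

Given a continuous path $\gamma$, call an interval $[t,t+\Delta]$ *good* if $\gamma(t)$ and $\gamma(t+\Delta)$ lie in the same cell $F$, and $\gamma$ stays in the star of $F$ in between. For such an interval put $v=(\gamma(t+\Delta)-\gamma(t))/\Delta$.

**Step 1: lower bound on a good interval.** If $\pi_\varepsilon x\to\gamma(t)$ and $\pi_\varepsilon x'\to\gamma(t+\Delta)$, then
$$p^\varepsilon_{N\Delta}(x,x')\ge e^{-N(\Delta\ell_F(v)+o(1))}.\tag{6}$$

To see this, note that the segment joining $\gamma(t)$ to $\gamma(t+\Delta)$ is a compact subset of $F$. Translate the event of Lemma 5 in $w$ along $N$ times this segment. The event is open and concerns a fixed time and a bounded region. By (3) and weak convergence of diffusions with converging coefficients, its probability for $X^\varepsilon$ is at least $e^{-T(\ell_F(v)+2\eta)}$ for small $\varepsilon$, uniformly over translates and starting points.

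Use $\lfloor N(\Delta-2\delta)/T\rfloor$ consecutive translates. Connect to $x$ and $x'$ by (E2), using time about $\delta N$ at each end. This costs a factor $e^{-C\delta N}$. Letting $\delta,\eta\to0$ proves (6).

**Step 2: upper bound on a good interval.** We claim
$$\lim_{\delta\to0}\limsup_{\varepsilon\to0}N^{-1}\log\sup_x\mathrm P_x\Big(\sup_{u\le\Delta}d_K(\Gamma^\varepsilon(u),\gamma(t+u))<\delta\Big)\le-\Delta\ell_F(v).\tag{7}$$

Fix $p$. Take $\varphi>0$ with $\mathcal L_p\varphi=H_F(p)\varphi$, and put $\Psi=e^{p\cdot w}\varphi(e)$. For small $\delta$, the closed $\delta$-neighbourhood of this piece of $\gamma$ is a compact subset of the star. Over it, (3) and (E1) give
$$L^\varepsilon\Psi\le(H_F(p)+o(1))\Psi.$$

On the event in (7), both endpoints of $\Gamma^\varepsilon$ are within $\delta$ of $F$. There $d(e,e_0)\le C(1+\delta N)$, so $|\log\varphi|\le C(1+\delta N)$ by (E1). Thus $\log\Psi$ increases by at least $N(\Delta\,p\cdot v-C\delta)-C$. Optional stopping bounds the probability by
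$$\exp\big(-N[\Delta(p\cdot v-H_F(p))-C\delta-o(1)]\big).$$
Let $\delta\to0$, and then optimize over $p$.

**Step 3: covering by good intervals.** Suppose $\gamma(0)=\xi$ and $\int_0^T|\dot\gamma|^2<\infty$. Almost every $t$ is a density point of $\{u:\gamma(u)\in F(\gamma(t))\}$, a point of differentiability, and a Lebesgue point of the integrand of $\mathcal A_T$. Given $\eta>0$, such a $t$ begins arbitrarily short good intervals on which $\Delta\ell_F(v)$ differs from the action of $\gamma$ by at most $\eta\Delta$.

By Vitali's covering theorem, we can choose finitely many disjoint such intervals, each shorter than $\eta$, whose complement $Z$ satisfies $\int_Z(1+|\dot\gamma|^2)\le\eta$. By (4),
$$\Big|\sum\Delta\ell_F(v)-\mathcal A_T(\gamma)\Big|\le C\eta .$$

Let $P_\delta$ be the probability that $\Gamma^\varepsilon$ stays within $\delta$ of $\gamma$ on $[0,T]$. Applying (7) and the Markov property on these intervals, and letting $\eta\to0$, gives
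$$\lim_{\delta\to0}\limsup N^{-1}\log P_\delta\le-\mathcal A_T(\gamma).$$

For the lower bound, fix $\delta$. At each endpoint $t_k$ of the resulting partition, require $X^\varepsilon_{Nt_k}$ to lie in a unit ball centred in $\pi_\varepsilon^{-1}(\gamma(t_k))$. Use (6) on the good intervals. On the gaps use (E2), (2) and the Cauchy–Schwarz inequality. The probability of the requirement is at least $e^{-N(\mathcal A_T(\gamma)+C\eta+o(1))}$.

The partition has mesh at most $\eta$. By (E3), the probability that $\Gamma^\varepsilon$ moves by $\delta/3$ within one of its intervals is at most $e^{N(C\eta-c\delta^2/\eta+o(1))}$. For small $\eta$ this is negligible, and $\gamma$ itself moves by less than $\delta/3$ on each interval. Hence
$$\liminf N^{-1}\log P_\delta\ge-\mathcal A_T(\gamma).$$

**Step 4: conclusion.** If $\mathcal A_T(\gamma)=\infty$, then by (4) the sums $\sum d_K(\gamma(t_k),\gamma(t_{k+1}))^2/(t_{k+1}-t_k)$ are unbounded over partitions. Then (E3) and (2) give $\lim_{\delta\to0}\limsup N^{-1}\log P_\delta=-\infty$.

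These local estimates give the weak large deviation principle [DZ, Thm. 4.1.11]. The bound on oscillations from (E3) gives exponential tightness. So the full principle holds, with a good rate function [DZ, Lemma 1.2.18]. ∎

We record five consequences, valid in both $K$ and $K_D$.

- **(P1)** $V$ is nonnegative, satisfies the triangle inequality, and is at most $Cd_K$. For the last bound, follow a shortest path at unit speed.
- **(P2)** Paths starting in a compact set with $\mathcal A_T\le A$ form a compact set. Equicontinuity follows from (4). Closedness reduces to the case of a fixed starting point by prepending short segments. By passing to subsequences, the large deviation upper bound is uniform over compact sets of starting points.
- **(P3)** A null path starts from every point, since a good rate function attains the value zero and we can concatenate.
- **(P4)** If a compact set contains no null path, the least action needed to stay in it for time $T$ tends to infinity with $T$. Indeed, by (P2) and a diagonal argument it is positive for some $T$, and it is superadditive.
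- **(P5)** Suppose every point of a compact set can be joined to an open set $U$ with action less than $A$. Then, for some $T$, $\Gamma^\varepsilon$ enters $U$ by time $T$ with probability at least $\varepsilon^{A+o(1)}$, uniformly over starting points in the compact set. A common $T$ comes from (P1), (P3) and a finite cover. Uniformity follows by subsequences.

## 6. Proof of Theorem 2

Write $\theta=\theta_D$, $V=V_D$ and $\rho(x)=|\operatorname{Log}x|$. Replacing $\gamma(t)$ by $r\gamma(t/r)$ multiplies the action by $r$. So $V$ is homogeneous of degree one, and
$$\theta|\xi|\le V(0,\xi)\le C|\xi|.\tag{8}$$

The next lemma excludes traps away from the apex. It is the reason no assumption on the boundary dynamics is needed.

**Lemma 7.** If $\gamma$ is a bounded null path in $K_D$ and $\xi$ is a limit point of $\gamma$, then $V(\gamma(0),r\xi)=0$ for every $r\ge0$.

*Proof.* Fix $r>0$ and $T>0$, and put $\kappa=T^{-1}\log r$. Consider the path $e^{\kappa u}\gamma(u)$, $0\le u\le T$, run with the clock $dt=e^{\kappa u}du$. It lies in the same cell as $\gamma(u)$, and its velocity is $\dot\gamma+\kappa\gamma$.

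For almost every $u$, the vector $\dot\gamma$ is a zero of $\ell_F$, hence a minimum point. By (4), $\ell_F(\dot\gamma+\kappa\gamma)\le C\kappa^2$. Therefore
$$V(\gamma(0),r\gamma(T))\le C\max(1,r)(\log r)^2/T .$$
Let $T\to\infty$ along a sequence with $\gamma(T)\to\xi$. The case $r=0$ follows by continuity. ∎

### Part (b)

**1 ⇒ 2.** Let $\gamma$ be a null path. By (8), the set $\{\xi:V(\gamma(0),\xi)=0\}$ is bounded. So $\gamma$ is bounded, and by Lemma 7 it has no nonzero limit point.

**2 ⇒ 3.** There is $T$ such that every null path with $|\gamma(0)|=1$ meets $\{|\xi|\le1/2\}$ by time $T/2$. Otherwise (P2) would yield a null path that stays in $\{|\xi|\ge1/2\}$. By scaling, every null path with $|\gamma(0)|\le1$ hits $0$ by time $T$.

It then stays at $0$. If it left, it would return, and repeating this loop would contradict statement 2.

By (P2), (P3) and Theorem 1 for $L$ itself, it follows that
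$$\mathrm P_x(\rho(X_{TN})\ge N/2)\le e^{-cN}\quad\text{when }N=\rho(x)\text{ is large}.$$
By (E3), $\mathrm E_xe^{2a\rho(X_{TN})}\le Ce^{CaN}$ for $0<a\le1$. The Cauchy–Schwarz inequality now gives, for a small fixed $a$ and all $N=\rho(x)\ge N_0$,
$$\mathrm E_xe^{a\rho(X_{TN})}\le e^{aN/2}+Ce^{CaN-cN/2}\le e^{3aN/4}.$$
Put $t_0=0$, $t_{k+1}=t_k+T\rho(X_{t_k})$ and $\lambda=a/(4T)$. Then $\exp(\lambda t_k+a\rho(X_{t_k}))$ is a supermartingale until $\rho(X_{t_k})\le N_0$. This proves statement 3 with $Q=\{\rho\le N_0\}$.

**3 ⇒ 1.** Off $Q$, the function $h(x)=\mathrm E_xe^{\lambda\tau_Q}$ solves $Lh=-\lambda h$. By (E3), $\tau_Q\ge c\rho(x)$ with probability at least $1/2$ when $\rho(x)$ is large. Modifying $h$ on a compact set and using (E1), we obtain a smooth function with
$$h\ge ce^{c\rho},\qquad|\nabla h|+|\nabla^2h|\le Ch,\qquad Lh=-\lambda h\ \text{ off a compact set}.\tag{9}$$
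The generators of any family on $D$ as in Theorem 1 therefore map $h$ to a function at most $-\lambda h/2+C$, for small $\varepsilon$. Hence, for fixed $x$,
$$\sup_t\mathrm P_x(\rho(X^\varepsilon_t)\ge R)\le C_xe^{-cR}.\tag{10}$$
Take $R=N$ and compare with the lower bound of Theorem 1. This gives $\theta\ge c$. ∎

### An estimate uniform in time

Suppose $\theta>0$, and let $Z\subset K_D$ be closed and nonempty. For any family as in Theorem 1 and fixed $x$,
$$\sup_{t\ge0}\mathrm P_x(\Gamma^\varepsilon\text{ meets }Z\text{ during }[t,t+1])\le\varepsilon^{\inf_ZV(0,\cdot)-o(1)}.\tag{11}$$

To prove this, fix $A>\inf_ZV(0,\cdot)$ and $\delta>0$. By (10), there is $R$ such that $\mathrm P_x(|\Gamma^\varepsilon(u)|>R)\le\varepsilon^A$ for all $u$. By (8), paths starting in $\{|\xi|\le R\}$ with action at most $A$ stay in a fixed compact set. By statement 2 and (P4), there is $T$ such that all of them meet $\{|\xi|<\delta\}$ by time $T$.

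So a path from $\{|\xi|\le R\}$ that meets $Z$ during $[T,T+1]$ has action at least $\inf_ZV(0,\cdot)-C\delta$. For $t\ge T$, apply Theorem 1 from time $t-T$. For $t<T$, apply it from time $0$. This proves (11).

### Part (c)

By (9) and ellipticity, there is a unique invariant probability $\mu_D$. It integrates $h$, and the law of $X_t$ converges to it uniformly over compact sets of starting points [MT]. Thus (10) and (11) also hold for the stationary process.

Let $U$ be the $\delta$-ball about $\xi\in K_D$. Use (11) for the upper bound. For the lower bound, apply Theorem 1 from a compact set of positive $\mu_D$-measure. We get
$$\mu_D(N^{-1}\operatorname{Log}x\in U)=e^{-N(V(0,\xi)+O(\delta)+o(1))}.$$
This set has volume between $c$ and $CN^d$. By (E1) and (2), $\log f$ oscillates on it by at most $C(1+\delta N)$. So $N^{-1}\log f(x)\to-V(0,\xi)$ whenever $N^{-1}\operatorname{Log}x\to\xi$.

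Take $N=\rho(x)$ and use compactness of $\{|\xi|=1\}$ to obtain the formula for $f$. The tail formula follows from (11) with $Z=\{|\xi|\ge1\}$ and the lower bound just proved. ∎

### Part (a)

Let $\tau'$ be the hitting time of $\{\min_iz_i\le2N\varepsilon\}$. Multiply the perturbation by $\prod_i\chi(z_i/(N\varepsilon))$, where $\chi$ is a smooth cutoff equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. This does not change the law of $\tau'$. The modified perturbation has coefficients $O(1/N)$ in the logarithmic frame, with all derivatives. So Theorem 1 applies in $K_D$.

*Lower bound.* If $\theta>0$, sum (11), with $Z=\{|\xi|\ge1-\delta\}$, over consecutive time intervals. This gives $\mathrm P_x(\tau'\le\varepsilon^{-\theta+\eta})\to0$ for every $\eta>0$. If $\theta=0$, it suffices that $\mathrm P_x(\tau'\le1)\to0$, which follows from (E3). In both cases $\tau\ge\tau'$.

*Upper bound.* Let $|\xi|\le1$, and take a null path from $\xi$. Either it is unbounded, or $V(\xi,0)=0$ by Lemma 7. In both cases $\xi$ can be joined to $\{|\cdot|>1\}$ with action less than $\theta+\eta$. By (P5) and the Markov property,
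$$\sup_x\mathrm E_x\tau'\le\varepsilon^{-\theta-o(1)}.\tag{12}$$

We now show that, from a point with some $z_i\le2N\varepsilon$, the original process leaves $D$ with probability at least $N^{-C}$ during an attempt of mean duration at most $N^C$.

For $\varepsilon^2\tilde L$, the other side of $S_i$ is at distance $O(\log N)$. Apply (E2) with $t=\log N$.

For $\varepsilon\hat L$, put $\zeta=z_i/\varepsilon$. End the attempt at $\tau$ or when $\zeta=4N$. Until then, the drift of $\zeta$ is at most $C\zeta$ in absolute value, and its variance rate is at least $c\zeta(1+\zeta)$. For a large fixed $a$, Itô's formula gives two facts.

- The process $(1+\zeta)^{-a}$ is a submartingale. So the attempt ends at $\tau$ with probability at least $(1+2N)^{-a}-(1+4N)^{-a}$.
- The process $\int_0^\zeta(1+u)^{-a}\log(4N/u)\,du$ takes values in $[0,4N]$ and has drift at most $-cN^{1-a}$. So the mean duration is at most $CN^a$.

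Repeating attempts and using (12) gives $\mathrm E_x\tau\le\varepsilon^{-\theta-o(1)}$. Markov's inequality and the lower bound complete the proof. ∎

## 7. Proof of Theorem 3

Assume (A). Let $r$ be the radius of the $B_i$, and let $B_i'$ be the concentric open ball of radius $2r$. Put $B=\bigcup B_i$ and $M'=M\setminus\bigcup B_i'$. Let $\tau_B$ be the hitting time of $B$, and let $b(y)$ be the closed ball of radius $r/4$ about $y$.

**Lemma 8.** The following hold uniformly.

1. $\mathrm E_x\tau_B\le\varepsilon^{-o(1)}$ for $x\in M$.
2. For $x,y\in M'$, the process from $x$ hits $b(y)$ before $B$ with probability at least $\varepsilon^{V(\pi_\varepsilon x,\pi_\varepsilon y)+o(1)}$. This remains true with killing at rate $\varepsilon^s$, for fixed $s>0$.
3. For $x,y\in M$, the process from $x$ hits the unit ball about $y$ by time $\tau_B$ with probability at most $\varepsilon^{V(\pi_\varepsilon x,\pi_\varepsilon y)-o(1)}$.

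*Proof of 1.* By (P3) and (A), $\min_iV(\xi,o_i)=0$ for every $\xi$. By (P5), $\Gamma^\varepsilon$ comes within $\delta$ of some $o_i$ in bounded time, with probability at least $\varepsilon^{\delta+o(1)}$. By (E2), the process then enters $B$ within time $\delta N$ with probability at least $\varepsilon^{C\delta}$. Iterate, and let $\delta\to0$.

For the other two parts we may pass to a subsequence and assume $\pi_\varepsilon x\to\xi$ and $\pi_\varepsilon y\to\xi'$.

*Proof of 2.* Call the probability $u(x,y)$. Since $d\ge2$, two points at distance at least $r/2$ from $B$ can be joined by a path that keeps this distance and has length at most $C(1+d_\varepsilon)$. The function $u(\cdot,y)$ solves the equation off $B\cup b(y)$, and is at least $c$ near $b(y)$. So Harnack's inequality gives, for such points,
$$u(x,y)\ge e^{-C(1+d_\varepsilon(x,x'))}u(x',y).\tag{13}$$

Take a nearly optimal path from $\xi$ to $\xi'$. Successively remove the part between its first and last visits to the closed $\delta$-ball about each $o_i$ that it meets. At most $n+1$ arcs remain, and they avoid the interiors of all these balls.

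Follow each arc within distance $\delta/2$, using Theorem 1. This avoids $B$, and killing is negligible over time $O(N)$. Bridge the gaps and the two ends by (13), at a total cost $\varepsilon^{C\delta}$. Let $\delta\to0$.

*Proof of 3.* The equivalence classes $A_i$ of the $o_i$ are compact and disjoint. Let $U_i$ be their closed $\delta$-neighbourhoods, with $\delta$ small. Cut the path $\Gamma^\varepsilon$ into alternating pieces:

- a *leg* runs until the next visit to $\bigcup U_i$;
- a *sojourn* starts in $U_i$ and runs until the distance to $A_i$ reaches $2\delta$.

By (A) and (P4), there is $T$ such that a leg lasts longer than $T$ with probability at most $\varepsilon^{1+\max V}$. So, by Theorem 1, a leg starting within $2\delta$ of $A_i$ ends in $U_j$ with probability at most $\varepsilon^{V(o_i,o_j)-C\delta}$. The same bound holds with $\xi$ as the starting point, and for a visit to the $\delta$-ball about $\xi'$.

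By (E3), each sojourn takes at least one unit of unscaled time with conditional probability at least $1/2$. By part 1, the expected number of legs started before $\tau_B$ is therefore at most $\varepsilon^{-o(1)}$, from any starting point.

On the event in question, erase loops from the sequence of sojourn indices. We obtain distinct $i_1,\dots,i_k$, with $0\le k\le n$, and legs in chronological order that realize
$$\xi\to U_{i_1}\to\dots\to U_{i_k}\to\xi'.$$
The last leg may be absent if $\xi'$ is within $3\delta$ of $A_{i_k}$.

Sum over the positions of these legs in the sequence, using the strong Markov property. Each sum contributes a factor at most $\varepsilon^{-o(1)}$. By the triangle inequality, the total is at most $\varepsilon^{V(\xi,\xi')-C\delta-o(1)}$. Let $\delta\to0$. ∎

### Parts (a) and (b)

Consider the Markov chain on $\partial B$ whose step runs from $\partial B_i$ to $\partial B_i'$ and then back to $B$. By Lemma 8 and uniform ellipticity, a step from any point of $\partial B_i$ has these properties:

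- its mean duration is $\varepsilon^{o(1)}$;
- it ends in $\partial B_j$, $j\neq i$, with probability $\varepsilon^{V(o_i,o_j)+o(1)}$;
- it spends mean time $\varepsilon^{V(o_i,\pi_\varepsilon y)+o(1)}$ in the unit ball about $y$.

We use [FW, Ch. 6, Lemmas 3.2 and 3.3]. Suppose the state space of a chain is split into finitely many parts, and the probability of a step from any point of part $k$ to part $l\ne k$ is within a factor $a$ of $p_{kl}$. Then the invariant masses of the parts are within a factor $a^C$ of the spanning-tree formula for $(p_{kl})$. Likewise, the distribution of the part first entered, among a given set of parts, is within a factor $a^C$ of the spanning-forest formula. The constant $C$ depends only on the number of parts.

It follows that the invariant law of our chain gives $\partial B_i$ mass $\varepsilon^{W_i+o(1)}$. By Khasminskii's formula, $\mu^\varepsilon$ is the normalized mean occupation measure of a stationary step. So the unit ball about $y$ has mass $\varepsilon^{W(\pi_\varepsilon y)+o(1)}$. Harnack's inequality for the density proves (a).

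Now kill the process at rate $\varepsilon^s$, sending it to $\dagger$. A step ends in $\dagger$ with probability $\varepsilon^{s+o(1)}$, and the other exponents are unchanged. The forest formula gives
$$\mathrm E_x\exp(-\varepsilon^s\tau_j)=\varepsilon^{\Phi_{ij}(s)+o(1)},\qquad x\in\partial B_i.$$
Harnack's inequality extends this to all starting points with $\pi_\varepsilon x\to o_i$. For $0<s'<s$,
$$\mathrm E_xe^{-\varepsilon^{s'}\tau_j}-e^{-\varepsilon^{s'-s}}\le\mathrm P_x(\tau_j\le\varepsilon^{-s})\le e\,\mathrm E_xe^{-\varepsilon^s\tau_j}.$$
Continuity of $\Phi_{ij}$ proves (b). In particular, $\Phi_{ij}$ is nonincreasing. ∎

### Part (c)

**Null paths.** We use the classical average Lyapunov function. Put $\psi=\sum b_i\lambda_i$, and let $P_t$ be the semigroup of $L$ on $M$. Limits of time averages started on $S$ are invariant measures on $S$. So (R) gives $T$ and $c$ with $T^{-1}\int_0^TP_t\psi\,dt\ge2c$ on $S$. Define
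$$G=\sum_ib_i\log|z_i|+\int_0^T(1-t/T)P_t\psi\,dt .$$
The integral is smooth, the $Y_kG$ are bounded, and $LG=T^{-1}\int_0^TP_t\psi\,dt$. Hence, for small $a>0$,
$$Le^{-aG}\le-ca\,e^{-aG}\quad\text{near }S.$$
Take $a$ so small that also $ab_i\le1$ for all $i$.

For a stratum with $I\neq\emptyset$, the test function $(|z_I|^{ab_I}e^{-aG})|_\sigma$ shows that $\Lambda_\sigma(ab_I)\le-ca$. By (1), $\ell_F(v)\ge a\,b\cdot v+ca$ on every cell with $I\ne\emptyset$. So along a null path, $\sum b_i\xi_i$ decreases at rate at least $c$ whenever it is positive. This proves (A) with the vertices as the $o_i$. It also gives $\theta_{D_i}>0$, by Theorem 2(b). Distinct vertices are inequivalent because $V(o_i,o_j)\ge\theta_{D_i}$.

**Tightness.** Fix $x\notin S$. We claim that for each $\eta>0$ there is a compact $Q'\subset M\setminus S$ with
$$\limsup_{\varepsilon\to0}\ \sup_t\ \mathrm P_x(X_t^\varepsilon\notin Q')\le\eta.\tag{14}$$

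Let $h$ be the function (9) in each chamber. Let $Q\subset M\setminus S$ be a large compact set containing $x$ and $B$. On $\{\min_i|z_i|\ge\sqrt\varepsilon\}\setminus Q$ we have $L^\varepsilon h\le-ch$. Let $\tau_*$ be the hitting time of $\{\min_i|z_i|\le\sqrt\varepsilon\}$. For $y$ outside that set, optional stopping gives
$$\mathrm E_y(\tau_Q\wedge\tau_*)^2\le Ch(y),\qquad\mathrm P_y(\tau_*<\tau_Q)\le Ch(y)\varepsilon^c.$$
Lemma 8 gives $\sup_y\mathrm E_y\tau_Q^2\le2(\sup_y\mathrm E_y\tau_Q)^2\le\varepsilon^{-o(1)}$. Together these bounds show that
$$\mathrm E_y\tau_Q^2\le Ce^{Cd_\varepsilon(y,Q)}\quad\text{for all }y\in M.$$

By (E3), a process started in $Q$ therefore avoids $Q$ during $[1,k]$ with probability at most $C/k^2$. If the last visit to $Q$ before time $t$ falls in $[t-k-1,t-k)$, apply this bound at the first visit in that interval. Summing over $k\ge k_0$, we see that $Q$ is visited during $[t-k_0,t]$ with probability at least $1-C/k_0$. Now (E3) gives (14).

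Apply (14) at time $t-T$. On an interval of fixed length $T$, the process $X^\varepsilon$ converges to the unperturbed one. As $T\to\infty$, the unperturbed law approaches $\mu_{D_j}$, uniformly over starting points in $Q'\cap D_j$. So whenever $t(\varepsilon)\to\infty$, every limit point of the law of $X^\varepsilon_{t(\varepsilon)}$ is a mixture of the $\mu_{D_j}$. Taking $t(\varepsilon)$ large enough shows the same for $\mu^\varepsilon$.

Changing the root of a tree gives $W_j\le W_i+V(o_i,o_j)$, so $W(o_j)=W_j$. By (a), only chambers with $W_j=0$ occur in limit points of $\mu^\varepsilon$.

**Intermediate time scales.** Choose $0<s'<s<s''$ with no $s_{jk}$ in $[s',s'']$. By (b), starting from $B_j$ or from a fixed point of $D_j$:

- if $j\leadsto k$, then $\mathrm P(\tau_k\le\varepsilon^{-s'})=\varepsilon^{o(1)}$;
- otherwise, $\mathrm P(\tau_k\le\varepsilon^{-s''})\le\varepsilon^c$.

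Transitivity follows from the strong Markov property.

In each closed class, choose a representative that minimizes $W$. Every index leads to a representative. So, by part 1 of Lemma 8, from any point of $M$ the ball of some representative is hit within time $2\varepsilon^{-s'}$ with probability at least $\varepsilon^{o(1)}$. By repeated trials, such a ball is hit before $t(\varepsilon)/2$ with probability tending to one. By the second alternative above, the first one hit, $B_k$, satisfies $i\leadsto k$ with probability tending to one.

Restart the process at $y\in B_k$. Let $u\in[t(\varepsilon)/2,t(\varepsilon)]$, and let $Q_j\subset D_j$ be compact. If $j$ is outside the class of $k$, then by (E2)
$$\mathrm P_y(X_u^\varepsilon\in Q_j)\le C\,\mathrm P_y(\tau_j\le u+1)\to0 .$$
If $W_j>W_k$, the parabolic Harnack inequality and stationarity give
$$\mathrm P_y(X^\varepsilon_u\in Q_j)\le C\inf_{y'\in B_k}\mathrm P_{y'}(X^\varepsilon_{u+1}\in Q_j)\le C\frac{\mu^\varepsilon(Q_j)}{\mu^\varepsilon(B_k)}\le\varepsilon^{W_j-W_k-o(1)}\to0 .$$
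So only chambers in $\mathcal M_s(i)$ occur in the limiting mixtures. ∎

## 8. Proof of Theorem 4

The strata are four chambers, eight open edges and four corners. On each edge, $L$ restricts to $\partial(\sin^2x\,\partial)$, whose invariant law is uniform. Also $\lambda_i=\beta_i\cos^2x_i-\sin^2x_i$. The normal Lyapunov exponents are therefore:

- $1$ in both directions at the corners;
- $3/2$ on the edges in $S_1$;
- $1\pm3/\pi$ on the edges in $S_2$.

On an edge, the tangential $\lambda_i$ has mean zero. So (R) holds with $b=(1,1)$. Put $\kappa=1-3/\pi$, so that $0<\kappa<0.046$.

At a corner,
$$\Lambda(p)=\sum_i(p_i^2-p_i),\qquad\ell(v)=\tfrac14\sum_i(v_i+1)^2.$$
On an edge $\sigma\subset S_i$, $\Lambda_\sigma(p)$ is the generalized principal eigenvalue of $\partial(\sin^2x\,\partial)+p^2-\beta_ip$. Let $\bar\beta_i$ be the mean of $\beta_i$ on the edge. The Rayleigh quotient of cutoffs of the constant function gives $\Lambda_\sigma(p)\ge p^2-\bar\beta_ip$. Hence $\ell(v)\le(v+\bar\beta_i)^2/4$ there.

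Call a chamber *right* if $\sin x_1>0$ on it, and *left* otherwise.

**From right to left.** In the depths $(\xi_1,\xi_2)$, use the following detour.

1. Go from $(0,0)$ to $(0,1)$ at speed $\kappa$. Here $\bar\beta_2=\kappa$, so the cost is at most $\kappa$.
2. Choose either sign of $z_2$, and go from $(0,1)$ to $(1,0)$ with velocity $(1,-1)$. The cost is $1$.
3. Descend on the left side at speed $3/2$. The cost is $0$.

So $V(o,o')\le1+\kappa$ for every right vertex $o$ and every left vertex $o'$.

**From left to right.** Put $U=\frac65\xi_1+\frac12\xi_2$. We check that $H_F(\nabla U)\le-\frac1{100}$ on each cell of positive dimension on the left side with $\xi_1<1$.

- On the squares, $\Lambda(\frac65,\frac12)=-\frac1{100}$. Taking $q=\frac12$ in (1) gives the same bound on their sides $\xi_2=1$.
- For the left edges in $S_2$ we have $\beta_2\ge1$. The test function $1$ gives $\Lambda_\sigma(\frac12)\le-\frac14$.
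- For the edges in $S_1$, test with $\varphi=|\sin x_2|^{-1/2}$. The tilted operator with $p=\frac65$, applied to $\varphi$ and divided by $\varphi$, equals
$$-\tfrac14+\tfrac34\sin^2x_2+\tfrac{6}{25}-\tfrac65\sin^2x_2\le-\tfrac1{100}.$$

Thus $\ell_F(v)\ge\nabla U\cdot v$ on these cells. So a path from a left vertex has action at least $6/5$ by the time it reaches $\{\xi_1=1\}$.

**Conclusion.** A tree directed towards a right vertex $o_i$ contains an arrow from some left vertex $o'$ to a right vertex. Delete that arrow and add $o_i\to o'$. The result is a tree directed towards $o'$, cheaper by at least $\frac15-\kappa>0.154$. So $W_i>0.154$ for both right chambers.

Hence $W>0.154$ on the whole right half of $K$. Theorem 3(a) and the volume bound $CN^2$ give $\mu^\varepsilon(\sin x_1>0)\le\varepsilon^{0.15}$ for small $\varepsilon$.

For stability, note that $\Lambda_\sigma$ depends continuously on the coefficients, locally uniformly in $p$. Indeed, by (E1), a positive eigenfunction for one operator is a test function for any nearby one. The $\ell_F$ then vary continuously as well. The bounds above have room to spare, so they persist. Condition (R) persists because $LG>0$ on $S$ is an open condition, with $G$ the fixed function of Section 7. ∎

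**Remark (tied weights need not be universal).** On the circle, let $L^\varepsilon=\partial(a_\varepsilon\partial)+a_\varepsilon\partial$, where $a_\varepsilon=\sin^2x+\varepsilon^2\tilde a(x)$ and $\tilde a>0$. The invariant density is proportional to
$$\int_x^{x+2\pi}e^{x-u}a_\varepsilon(u)^{-1}\,du.$$
Put $r=\tilde a^{-1/2}$. Since $\varepsilon/a_\varepsilon\to\pi r(0)\delta_0+\pi r(\pi)\delta_\pi$, the ratio of the masses of $(0,\pi)$ and $(\pi,2\pi)$ tends to
$$\frac{r(\pi)+e^{-\pi}r(0)}{r(0)+e^{-\pi}r(\pi)}.$$
This depends on $\tilde a$, which is possible because the adjacency graph has a cycle. The product of two copies satisfies (H1)–(H3) and (R). So in this class the exponents are always independent of the perturbation, but the weights need not be.
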